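\documentclass{article}

\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\numberwithin{equation}{section}
\newcommand*{\Zb}{\mathbb Z}
\newcommand*{\Rb}{\mathbb R}
\newcommand*{\Qb}{\mathbb Q}
\newcommand*{\Ev}{{\bf E}}
\newcommand*{\Pv}{{\bf P}}
\newcommand*{\ind}{{\bf 1}}
\newcommand*{\al}{\alpha}
\newcommand*{\be}{\beta}
\newcommand*{\ve}{\varepsilon}
\newcommand*{\vp}{\varphi}
\newcommand*{\io}{\iota}
\newcommand*{\lf}{\mathfrak l}
\newcommand*{\e}[1]{\mathrm e^{#1}}
\newcommand*{\di}{\,\mathrm d}

\begin{document}

\title{Particle exchange has microscopic shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 \dots in every characteristic family and of every strength. We consider the totally asymmetric exclusion process with any number of species, in which each particle carries a speed and overtakes a slower neighbour at the difference of the two speeds. For every Lax shock of its hydrodynamic equations we construct an explicit distribution that is stationary as seen from the shock and approaches its two limits exponentially fast. We prove convergence to it from product step initial data, and a central limit theorem with explicit variance for the shock position. We also show that such profiles are exceptional among systems with several conservation laws. If the weak shocks of a lattice gas with product stationary distributions relax summably fast, then the corresponding characteristic field is of Temple class.
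\end{abstract}

\section{Introduction}

A shock of a hydrodynamic equation is a discontinuity only on the macroscopic scale. In the particle system behind the equation one would like to point at a lattice site where the shock sits, describe the stationary state around that site, and follow its motion. We first recall how far this programme has been carried out.

For one conserved density the model case is the asymmetric simple exclusion process (ASEP). Ferrari, Kipnis and Saada \cite{fks} found a random position from which the two sides of the shock look like Bernoulli distributions uniformly in time, and Ferrari \cite{fer} showed that a second class particle is such a position. Derrida et al.\ \cite{djls,dls} computed the stationary distribution seen from this particle, which approaches its limits exponentially fast. Ferrari and Fontes \cite{ff} proved that the shock position has Gaussian fluctuations inherited from the initial configuration. For specially matched densities, Belitsky and Sch\"utz \cite{bs} found product shock distributions that perform a random walk.

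For several conserved densities the problem has remained open; see Sch\"utz \cite{rev} and R\'akos and Sch\"utz \cite{rs} for discussion. The second class particle method rests on attractivity, which such systems generally lack. T\'oth and Valk\'o \cite{tv} derived the hydrodynamic equations up to the first shock. Fritz and T\'oth \cite{ft} went beyond it for the Leroux system by adding a stirring of diverging rate, which spreads a shock over a diverging number of sites. R\'akos and Sch\"utz \cite{rs} searched the two-species exclusion processes with product stationary distributions for random walking product shocks. They found these only when the two species hop alike, so that the shock is one of ASEP. The exact shocks of Belitsky and Sch\"utz \cite{bsn} also belong to a system that projects onto ASEP. Recently Sch\"utz and Zahra \cite{sz} solved the macroscopic Riemann problem of the \(n\)-species \emph{particle exchange process}, whose densities are genuinely coupled. We know of no construction of a microscopic shock in a system of this kind.

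In this work we construct the microscopic shock for every Lax shock of the totally asymmetric particle exchange process, and prove convergence to it together with a central limit theorem for its position. We then ask which other systems can have such profiles, and find a restriction that is invisible with one conservation law. Fast relaxation on the two sides of weak shocks forces the hydrodynamic equations to have the special geometry studied by Temple \cite{temple}.

Several ingredients come from earlier work. The quadratic relation \eqref{eq:alg} below is the algebra of Karimipour \cite{kar}, see also Isaev, Pyatov and Rittenberg \cite{ipr}. It has been applied to finite rings and segments through the telescoping argument of Derrida et al.\ \cite{dehp}. We realise it on the infinite line by a hidden random walk with exponential steps. Conditioned random walks appear in the description of the one-species shock by Ferrari, Fontes and Kohayakawa \cite{ffk}. Summing a shock distribution over its translates, and locating the shock by the minimum of a height function, are ideas from Derrida et al.\ \cite{dgls}. Our central limit theorem traces fluctuations back along characteristics, as in \cite{ff}, but without coupling.

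The model and its macroscopic shocks are described in Section \ref{sc:pep}. The results are stated in Section \ref{sc:shocks} and proved in Section \ref{sc:pf}.

\section{Particle exchange process}\label{sc:pep}

Fix a set \(F\subset\Rb\) of \(n+1\ge2\) speeds, which we also call labels. A configuration is \(\eta\in\Omega=F^\Zb\), and the generator is
\begin{equation}
 L\vp(\eta)=\sum_{x\in\Zb}(\eta_x-\eta_{x+1})^+\bigl[\vp(\eta^{x,x+1})-\vp(\eta)\bigr],\label{eq:gen}
\end{equation}
where \(\eta^{x,x+1}\) has the labels at \(x\) and \(x+1\) exchanged. We construct the process from independent Poisson clocks, one of rate \(f-g\) for each bond \((x,x+1)\) and each pair \(f>g\) in \(F\). A ring exchanges the two labels if \((\eta_x,\eta_{x+1})=(f,g)\). We write \(P_t\) for the semigroup and \((\tau_y\eta)_x=\eta_{x+y}\).

Let \(\rho\) be a strictly positive probability distribution on \(F\). Put \(\rho(v)=\sum_f\rho(f)v(f)\) and \(\bar\rho=\sum_ff\rho(f)\). The product measure with marginal \(\rho\) is stationary \cite{tv,sz}. Under it, the mean current of the conserved quantity \(\sum_xv(\eta_x)\) is \(\sum_f\rho(f)(f-\bar\rho)v(f)\). The hydrodynamic equations are therefore
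\begin{equation}
 \partial_t\rho(f)+\partial_x\bigl[\rho(f)(f-\bar\rho)\bigr]=0,\qquad f\in F.\label{eq:hydro}
\end{equation}
This is the Burgers equation for \(n=1\) and the Leroux system for \(n=2\). Its structure is worked out in \cite{sz}; we derive the few facts we need.

For \(z\notin F\) let \(e_z(f)=1/(f-z)\). The function \(z\mapsto\rho(e_z)\) increases from \(-\infty\) to \(\infty\) in each of the \(n\) gaps between consecutive labels. Its zeros \(z_1<\dots<z_n\) lie one in each gap. Since \((z-z')e_ze_{z'}=e_z-e_{z'}\), the functions \(1,e_{z_1},\dots,e_{z_n}\) form an orthogonal basis of \(L^2(\rho)\). The mean current of \(e_z\) is
\begin{equation}
 1+(z-\bar\rho)\rho(e_z).\label{eq:cur}
\end{equation}
Linearising this shows that \(e_{z_i}\) is the \(i\)th normal mode of \eqref{eq:hydro}. Its characteristic velocity and variance are
\[
 c_i=z_i-\bar\rho,\qquad\chi_i=\rho(e_{z_i}^2).
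\]

Now take strictly positive \(\rho_-\ne\rho_+\). Quantities that belong to them carry the sign \(\pm\), and \(\mu_\pm\) are the two product measures. With \(\al=\bar\rho_-+s\) and \(\be=\bar\rho_++s\), the Rankine--Hugoniot condition for a jump of velocity \(s\), from \(\rho_-\) on the left to \(\rho_+\) on the right, reads
\begin{equation}
 m(f):=\rho_-(f)(f-\al)=\rho_+(f)(f-\be),\qquad f\in F.\label{eq:rh}
\end{equation}
It follows that \(\al\ne\be\), that no label lies in the closed interval between them, and that
\begin{equation}
 \sum_fm(f)=-s,\qquad\rho_-(e_\be)=\rho_+(e_\al)=\frac{\rho_+(1)-\rho_-(1)}{\be-\al}=0.\label{eq:msum}
\end{equation}
Thus \(\be=z_k^-\) and \(\al=z_k^+\) for some \(k\). Partial fractions give, for any \(v\) and \(z\ne\be\),
\begin{equation}
 \rho_+(ve_z)=\frac{\be-\al}{\be-z}\,\rho_-(ve_\be)+\frac{z-\al}{z-\be}\,\rho_-(ve_z),\label{eq:pfr}
\end{equation}
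so \(z_i^-=z_i^+\) for \(i\ne k\). Finally,
\[
 c_i^--s=z_i^--\al,\qquad c_i^+-s=z_i^+-\be.
\]
Hence the jump is a \emph{Lax shock}, of the \(k\)th family, exactly when \(\al<\be\). We fix such a shock from now on.

\section{Microscopic shocks}\label{sc:shocks}

Let \(\pi\) be the product measure with marginal \(\rho_-\) at sites \(x\le0\) and \(\rho_+\) at sites \(x>0\). For a probability measure \(\nu\) on \(\Omega\), let \(d_\nu(K)\) be the total variation distance between the laws of \((\eta_x)_{|x|>K}\) under \(\nu\) and under \(\pi\). A \emph{short-range microscopic shock} is a realisation of the process \(\eta(\cdot)\) together with an integer-valued process \(X(\cdot)\), \(X(0)=0\), such that
\begin{itemize}
 \item \(\sup_{t\le1}\Ev|X(t)|<\infty\),
 \item the law \(\nu\) of \(\tau_{X(t)}\eta(t)\) does not depend on \(t\),
 \item \(\sum_Kd_\nu(K)<\infty\).
\end{itemize}
Nothing else is required of the marker \(X\).

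Our marker will be a function of the configuration. Put \(b=e_{(\al+\be)/2}\), so that \(\rho_-(b)<0<\rho_+(b)\) by \eqref{eq:msum}. Define heights by \(h_0=0\) and \(h_x-h_{x-1}=b(\eta_x)\). The set of configurations with \(\liminf_{|x|\to\infty}h_x/|x|>0\) has full \(\pi\)-measure and is almost surely preserved by the dynamics. On this set let
\[
 X(\eta)=\text{the leftmost minimiser of }x\mapsto h_x.
\]
We write \(X(t)=X(\eta(t))\). The process seen from the marker, \(\hat\eta(t)=\tau_{X(t)}\eta(t)\), is Markov.

To define the shock distribution we attach a real number \(\xi_x\) to each site. Under \(\Qb_j\), \(j\in\Zb\), the pairs \((\eta_x,\xi_x)\) are independent. With i.i.d.\ mean one exponential variables \(E_x\), independent of the labels,
\[
 \eta_x\sim\rho_-,\quad\xi_x=\frac{E_x}{\eta_x-\al}\quad(x\le j),\qquad\qquad
 \eta_x\sim\rho_+,\quad\xi_x=\frac{E_x}{\eta_x-\be}\quad(x>j).
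\]
Let \(S_0=0\) and \(S_x-S_{x-1}=\xi_x\). The steps have mean \(\rho_-(e_\al)<0\) up to \(j\) and mean \(\rho_+(e_\be)>0\) after \(j\). Therefore the event
\[
 A_j=\{S_x>S_j\text{ for all }x\ne j\}
\]
has a positive probability \(p=\Qb_j(A_j)\). We define
\[
 \nu_j=\text{the law of }\eta\text{ under }\Qb_j(\,\cdot\mid A_j),\qquad
 \nu=\text{the law of }\tau_{X(\eta)}\eta\text{ under }\nu_0.
\]

\begin{tm}\label{tm:stat}
 For every Lax shock of \eqref{eq:hydro}, the distribution \(\nu\) is stationary for \(\hat\eta(\cdot)\), and \(d_\nu(K)\le C\e{-cK}\) with constants \(C,c>0\). Started from \(\nu\), the pair \((\eta(\cdot),X(\cdot))\) is a short-range microscopic shock.
\end{tm}
A few comments are in order.
\begin{enumerate}
 \item For \(F=\{0,1\}\) the model is totally asymmetric simple exclusion, and the relation \eqref{eq:alg} behind the theorem becomes that of \cite{djls}.
 \item For \(n=2\), no random walking product shock exists in this model \cite{rs}. The conditioning on \(A_j\) supplies the missing correlations, and it needs no tuning of the densities.
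 \item Total asymmetry is used in the proof. We do not treat the exchange processes of \cite{tv,sz} in which slower particles can also overtake faster ones.
\end{enumerate}

The next two theorems apply in particular to the step initial distribution \(\pi\) and to \(\nu\).
\begin{tm}\label{tm:conv}
 Let the law of \(\eta(0)\) be absolutely continuous with respect to \(\pi\). Then the laws of \(\hat\eta(t)\), \(t\ge0\), are uniformly absolutely continuous with respect to \(\nu\), and converge to \(\nu\) on every measurable set as \(t\to\infty\). Moreover, \(X(t)/t\to s\) almost surely.
\end{tm}
\begin{tm}\label{tm:clt}
 Under the same assumption, \((X(t)-st)/\sqrt t\) converges in distribution to a centred Gaussian of variance
 \[
  \sigma^2=\sum_{i=k}^n\frac1{(c_i^--s)\chi_i^-}+\sum_{i=1}^k\frac1{(s-c_i^+)\chi_i^+}.
 \]
\end{tm}
There is one term for each of the \(n+1\) characteristics that run into the shock. For \(F=\{0,1\}\) with particle densities \(\varrho<\lambda\), the formula gives \(\bigl(\varrho(1-\varrho)+\lambda(1-\lambda)\bigr)/(\lambda-\varrho)\), the variance of \cite{ff}.

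We now turn to other models. By a \emph{lattice gas} we mean a translation invariant Markov process on \(F^\Zb\), with \(F\) any finite set, whose transitions and rates have finite range and which has the following two properties.
\begin{itemize}
 \item Every transition conserves \(\sum_x\zeta(\eta_x)\), where the components of \(\zeta:F\to\Rb^n\) and the constant function are linearly independent.
 \item For some positive weights \(\omega\), the product measures with marginal proportional to \(\omega(f)\e{\lambda\cdot\zeta(f)}\) are stationary for all \(\lambda\in\Rb^n\).
\end{itemize}
In this context \(\rho\in\Rb^n\) denotes the mean of \(\zeta\), and \(\Gamma(\rho)\) its covariance matrix. We write \(\mathcal J(\rho)\) for the mean current and \(A=D\mathcal J\) for its Jacobian. Short-range microscopic shocks between \(\rho_-\ne\rho_+\) are defined as before, and we call \(s=\Ev X(1)\) their velocity.
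\begin{tm}\label{tm:temple}
 Consider any lattice gas.
 \begin{enumerate}
  \item If there is a short-range microscopic shock from \(\rho_-\) to \(\rho_+\) with velocity \(s\), then
  \begin{equation}
   v\cdot(A_--s)\Gamma_-v=v\cdot(A_+-s)\Gamma_+v\qquad\text{for all }v\perp\rho_+-\rho_-.\label{eq:bal}
  \end{equation}
  \item Let \(c\) be a simple eigenvalue of \(A(\rho)\) with left eigenvector \(\lf\). Suppose there are short-range microscopic shocks whose end states both converge to \(\rho\) and whose velocities converge to \(c\). Then
  \begin{equation}
   \lf\cdot D^2\mathcal J(\rho)(r,r)=0\qquad\text{for all }r\perp\lf.\label{eq:flat}
  \end{equation}
  If this happens throughout an open set, with \(c\) continuous in \(\rho\), then that set is foliated by pieces of hyperplanes orthogonal to \(\lf\). That is, the field is of Temple class \cite[Chapter 13]{serre}.
 \end{enumerate}
\end{tm}
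Condition \eqref{eq:bal} is empty for \(n=1\). In general it says that the fluctuations which a displacement of the shock cannot absorb must leave it with exactly their equilibrium variance. For the exchange process the hyperplanes are \(\{\rho:\rho(e_z)=0\}\).

For an example where \eqref{eq:flat} fails, take the two-lane model of Popkov and Salerno \cite{ps}. Each lane is a totally asymmetric exclusion process. The jump rate across a bond is \(1+\gamma N/2\), where \(\gamma>0\) and \(N\) is the number of particles at the two ends of that bond in the other lane. The currents are \(\rho_1(1-\rho_1)(1+\gamma\rho_2)\) and \(\rho_2(1-\rho_2)(1+\gamma\rho_1)\). At \(\rho_1=\rho_2=\varrho\), the vector \(\lf=(1,1)\) belongs to a simple eigenvalue, and the left side of \eqref{eq:flat} for \(r=(1,-1)\) is \(-4-4\gamma(1-\varrho)\ne0\). So no sufficiently weak shock of this family near \((\varrho,\varrho)\) is short-range, whatever marker is used.

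Theorem \ref{tm:temple} leaves room for stationary profiles with slowly decaying tails. Hurtado \cite{hur} saw such tails in simulations of a deterministic gas, and related long-range correlations were predicted by Doyon et al.\ \cite{dpsy}. We do not prove that these profiles exist, nor that \eqref{eq:bal} is sufficient in general.

\section{Proofs}\label{sc:pf}

Constants \(C,c>0\) may depend on the shock and on a fixed time horizon \(t\). For an interval \(I\), let \(L_I\) and \(P^I_u\) be the generator and semigroup that use only the bonds inside \(I\). Influence travels a distance \(M\) only if \(M\) consecutive bonds ring in order. Hence, if \(|\vp|\le1\) depends on the sites in \([-M,M]\) and \(I\supset[-2M,2M]\), then
\begin{equation}
 \sup_{u\le t}\|P_u\vp-P_u^I\vp\|_\infty\le C\e{-M}.\label{eq:speed}
\end{equation}

The main calculation concerns the finite measures \(B_{[l,r]}=\sum_{j=l-1}^r\nu_j\).
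\begin{lm}\label{lm:alg}
 For \(I=[l,r]\), \(l<r\), and \(\vp:F^I\to\Rb\),
 \[
  B_I(L_I\vp)=\sum_{f\in F}m(f)\Bigl[B_{[l,r-1]}\bigl(\vp(\,\cdot\,,f)\bigr)-B_{[l+1,r]}\bigl(\vp(f,\,\cdot\,)\bigr)\Bigr],
 \]
 where \(f\) is placed at site \(r\) in the first term and at site \(l\) in the second. If \(\vp\) does not depend on \(\eta_l\) and \(\eta_r\), the right side equals \(s\bigl[\nu_r(\vp)-\nu_{l-1}(\vp)\bigr]\).
\end{lm}
\begin{proof}
 Put \(\kappa_f(\xi)=|m(f)|\,\e{-f\xi}\,\ind\{m(f)\xi>0\}\), and let \(l-1\le j\le r\). By \eqref{eq:rh}, the variables \((\eta_x,\xi_x)_{x\in I}\) have \(\Qb_j\)-density
 \[
  \e{\al(S_j-S_{l-1})+\be(S_r-S_j)}\prod_{x\in I}\kappa_{\eta_x}(\xi_x).
 \]
 Let \(S_*=\min_{l-1\le x\le r}S_x\), which is almost surely attained only once. Given the variables in \(I\), the event \(A_j\) has probability
 \[
  \ind\{S_j=S_*\}\,p_-(S_{l-1}-S_*)\,p_+(S_r-S_*),
 \]
 where \(p_\pm(y)=\Qb_0(y+S_{\pm x}>0\text{ for all }x\ge1)\). Summing over \(j\), the \(B_I\)-measure of a word \(w\in F^I\) is
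 \begin{equation}
  B(w)=\int H(S_{l-1}-S_*,\,S_r-S_*)\prod_{x\in I}\kappa_{w_x}(\xi_x)\di\xi_x,\label{eq:word}
 \end{equation}
 with \(H(y,y')=p^{-1}\e{-\al y+\be y'}p_-(y)p_+(y')\). The function \(H\) is the same for words of every length and position.

 For labels \(f>g\) we have, almost everywhere,
 \[
  (f-g)\,\kappa_f*\kappa_g=m(f)\kappa_g-m(g)\kappa_f.
 \]
 Indeed, \(\int\kappa_f(\xi)\e{z\xi}\di\xi=m(f)/(f-z)\) for \(\al<z<\be\), so the two sides have the same Laplace transform. Now suppose that \(f\) stands immediately to the left of \(g\) in a word. The walk steps up at labels above \(\be\) and down at labels below \(\al\). As \(f>g\), these two steps cannot be a step down followed by a step up. The point between them is therefore irrelevant for \(S_*\), and the factor \(H\) in \eqref{eq:word} depends on the two steps only through their sum. Consequently, for any words \(w,w'\),
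 \begin{equation}
  (f-g)\,B(wfgw')=m(f)B(wgw')-m(g)B(wfw'),\qquad f>g.\label{eq:alg}
 \end{equation}

 The coefficient of \(\vp(w)\) in \(B_I(L_I\vp)\) is
 \[
  \sum_{x=l}^{r-1}\Bigl[(w_{x+1}-w_x)^+B(w^{x,x+1})-(w_x-w_{x+1})^+B(w)\Bigr].
 \]
 Write \(w^{(x)}\) for \(w\) with the letter at \(x\) deleted. By \eqref{eq:alg}, the \(x\)th term equals \(m(w_{x+1})B(w^{(x+1)})-m(w_x)B(w^{(x)})\) for either order of two distinct letters. For equal letters both expressions vanish. The sum telescopes to \(m(w_r)B(w^{(r)})-m(w_l)B(w^{(l)})\), which is the first claim. The second follows from \(\sum_fm(f)=-s\) and \(B_{[l,r-1]}-B_{[l+1,r]}=\nu_{l-1}-\nu_r\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:stat}]
 We begin with a bound on the marker. Start the process from \(\nu_0\). Let the height \(h_x(u)\) change only at exchanges across \((x,x+1)\), in such a way that \(h_x(u)-h_{x-1}(u)=b(\eta_x(u))\) at all times. If \(0\le x<y\) or \(y<x\le0\), then
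 \begin{equation}
  \Pv\bigl(h_y(u)\le h_x(u)\text{ for some }u\le t\bigr)\le C\e{-c|y-x|}.\label{eq:ld}
 \end{equation}
 This is because \(\nu_0\le\pi/p\), the difference \(h_y(0)-h_x(0)\) is under \(\pi\) a sum of \(|y-x|\) bounded i.i.d.\ variables of positive mean, and each height makes at most a Poisson number of bounded jumps. Taking \(x=0\) and summing over \(y\),
 \begin{equation}
  \Pv\Bigl(\sup_{u\le t}|X(u)|>M\Bigr)\le C\e{-cM}.\label{eq:tail}
 \end{equation}
 The process started from \(\nu\) is this one shifted by \(X(0)\), so it satisfies such a bound as well.

 Next we estimate \(d_\nu\). By translation,
 \begin{equation}
  \nu=\sum_{j\in\Zb}\nu_j(\,\cdot\,\cap\{X=0\}).\label{eq:palm}
 \end{equation}
 The terms with \(|j|>K/2\) have total mass at most \(C\e{-cK}\). For \(|j|\le K/2\), replace the events \(A_j\) and \(\{X=0\}\) by their versions in which only sites of \([-K,K]\) compete for the minimum. This costs \(\Qb_j\)-probability at most \(C\e{-cK}\). The new events are independent of \((\eta_x)_{|x|>K}\), and these labels have the same law under \(\Qb_j\) as under \(\pi\). Thus \(\nu(D)=q_K\pi(D)+O(K\e{-cK})\) uniformly over events \(D\) of these labels, with \(q_K\) independent of \(D\). Taking \(D=\Omega\) identifies \(q_K\) and gives \(d_\nu(K)\le C\e{-cK}\). The same argument gives \(d_{\nu_0}(K)\le C\e{-cK}\).

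 For stationarity, take a local function \(|\vp|\le1\) and put \(\Phi=\vp\,\ind\{X=0\}\). As in \eqref{eq:palm}, \(\Ev\vp(\hat\eta(t))=\sum_j\nu_j(P_t\Phi)\). We must show that
 \begin{equation}
  \sum_j\nu_j(P_t\Phi)=\sum_j\nu_j(\Phi).\label{eq:goal}
 \end{equation}
 For large even \(M\) let \(I=[l,r]=[-3M,3M]\) and
 \[
  \Phi_M=\vp\,\ind\{0\text{ is the leftmost minimiser of }h\text{ on }[-M,M]\}.
 \]
 Under \(\mu_\pm\) the heights form a random walk with nonzero drift, so \(\mu_\pm(|\Phi_M|)\le C\e{-cM}\). By \eqref{eq:speed}, both \(P_u^I\Phi_M\) and \(P_u\Phi_M\) are within \(C\e{-M}\) of \(\Psi_u=P_u^{[-2M,2M]}\Phi_M\). Apply Lemma \ref{lm:alg} to \(P_u^I\Phi_M\), and replace this function by \(\Psi_u\) on the right side:
 \[
  \frac{\mathrm d}{\mathrm du}B_I(P_u^I\Phi_M)=s\bigl[\nu_r(\Psi_u)-\nu_{l-1}(\Psi_u)\bigr]+O(M\e{-M}).
 \]
 By the bound on \(d_{\nu_0}\), the value \(\nu_r(\Psi_u)\) is exponentially close to \(\mu_-(\Psi_u)\), hence to \(\mu_-(P_u\Phi_M)=\mu_-(\Phi_M)\), hence to zero. The same holds for \(\nu_{l-1}(\Psi_u)\), using \(\mu_+\). Integrating over \(u\),
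 \begin{equation}
  B_I(P_t\Phi_M)-B_I(\Phi_M)\to0\qquad\text{as }M\to\infty.\label{eq:almost}
 \end{equation}

 It remains to remove the truncation. Start from \(\nu_0\), and suppose that \(y\ne X(u)\) is the leftmost minimiser of \(h(u)\) on \([y-M,y+M]\). If \(|y|\le M/2\), then \(|X(u)|>M/2\). If \(y>M/2\), then \(h_y(u)\le h_{y-M/2}(u)\), and the case \(y<-M/2\) is symmetric. By \eqref{eq:ld} and \eqref{eq:tail} this has probability at most \(C\e{-cM}\), uniformly in \(y\). In other words, \(\nu_j(P_u|\Phi_M-\Phi|)\le C\e{-cM}\) for all \(j\) and \(u\le t\). Since \(B_I\) has \(6M+2\) terms, we may replace \(\Phi_M\) by \(\Phi\) in \eqref{eq:almost}. Both series in \eqref{eq:goal} converge absolutely, so \eqref{eq:goal} follows.
\end{proof}

The next lemma holds for every lattice gas, the exchange process included.
\begin{lm}\label{lm:wave}
 For a short-range microscopic shock and any local function \(\vp\),
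 \[
  \sum_{x\in\Zb}\nu\bigl((L\vp)\circ\tau_x\bigr)=\Ev X(1)\,\bigl[\mu_-(\vp)-\mu_+(\vp)\bigr].
 \]
 In particular, the Rankine--Hugoniot condition holds with velocity \(\Ev X(1)\).
\end{lm}
\begin{proof}
 The series converges absolutely, because \(\mu_\pm(L\vp)=0\) and \(d_\nu\) is summable. Let \(\theta\) be smooth, compactly supported and equal to \(1\) near \(0\). Put \(\vp^K=\sum_x\theta(x/K)\,\vp\circ\tau_x\). With \(\hat\eta(t)=\tau_{X(t)}\eta(t)\),
 \[
  \vp^K(\eta(t))-\vp^K(\hat\eta(t))=\sum_x\Bigl[\theta\Bigl(\frac{x+X(t)}K\Bigr)-\theta\Bigl(\frac xK\Bigr)\Bigr]\vp(\tau_x\hat\eta(t)).
 \]
 This is bounded by \(C|X(t)|\). Since \(d_\nu(K)\to0\), the measures \(\nu\) and \(\pi\) agree on the tail \(\sigma\)-algebra, so the strong law of large numbers holds under \(\nu\) on each half-line. The display therefore converges almost surely to \(X(t)[\mu_-(\vp)-\mu_+(\vp)]\) as \(K\to\infty\). Use this for \(\vp\) on the left and for \(L\vp\) on the right of
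 \[
  \Ev\vp^K(\eta(1))-\nu(\vp^K)=\int_0^1\Ev(L\vp)^K(\eta(t))\di t.
 \]
 Dominated convergence gives the identity. For a conserved density \(\vp\), the series telescopes to the difference of the two mean currents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:conv}]
 The probability measure \(\tilde\nu=\frac13\sum_j2^{-|j|}\nu_j\) is equivalent to \(\pi\). Indeed, the measures \(\Qb_j\) are mutually equivalent, and \(\bigcup_jA_j\) has full \(\Qb_0\)-measure. Hence the law of \(\hat\eta(0)\) has a density with respect to \(\nu\). By stationarity, an upper bound on such a density persists in time. Truncating the initial density therefore gives uniform absolute continuity. It also reduces the convergence statement to showing that \(\hat P_t\vp\to\nu(\vp)\) weakly in \(L^2(\nu)\), where \(\vp\) is bounded and \(\hat P_t\) is the semigroup of \(\hat\eta\).

 The quadratic form \(\mathcal E(G)=\|G\|^2-\|\hat P_1G\|^2\) on \(L^2(\nu)\) is nonnegative and continuous, hence weakly lower semicontinuous. Since \(\|\hat P_t\vp\|\) is nonincreasing, \(\mathcal E(\hat P_t\vp)\to0\). Every weak limit point \(G\) of \(\hat P_t\vp\) thus has \(\mathcal E(G)=0\) and \(\nu(G)=\nu(\vp)\). We show that \(G\) is constant.

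 Extend \(G\) to a shift invariant function by \(G(\eta)=G(\tau_{X(\eta)}\eta)\), and start the process from \(\nu\). Then \(\mathcal E(G)=0\) says that \(G(\eta(1))\) is almost surely a function of \(\eta(0)\). Add a ring at an independent uniform time in \([0,1]\) to the clock of the bond \((x,x+1)\) and the pair \(f>g\). The new law of the clocks is absolutely continuous with respect to the old one, so \(G(\eta(1))\) is almost surely unchanged. Given the original clocks, with positive probability the added ring comes after all rings in \([0,1]\) on this bond and its two neighbours. If moreover \((\eta_x(1),\eta_{x+1}(1))=(f,g)\), its only effect is to replace \(\eta(1)\) by \(\eta(1)^{x,x+1}\). Therefore the shift invariant set
 \[
  \bigl\{\eta:G(\eta^{x,x+1})\ne G(\eta)\text{ for some }x\text{ with }\eta_x>\eta_{x+1}\bigr\}
 \]
 is null for \(\nu\), hence for \(\tilde\nu\) and for \(\pi\). Exchanges preserve \(\pi\)-null sets, so \(G\) is \(\pi\)-almost surely invariant under all finite permutations of the sites. The Hewitt--Savage zero-one law, applied to one half-line and then to the other, shows that \(G\) is constant.

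 In particular, the stationary chain \((\hat\eta(N))_{N=0,1,\dots}\) is ergodic. The increment \(X(N+1)-X(N)\) is the sum of a function of \(\hat\eta(N)\) and a martingale difference, both square integrable by \eqref{eq:tail}. Its mean is \(s\) by Lemma \ref{lm:wave}. Hence \(X(N)/N\to s\) almost surely, and \eqref{eq:tail} covers the times in between. This holds when the process starts from \(\tilde\nu\), and so from any law absolutely continuous with respect to \(\pi\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:clt}]
 We first find a conserved quantity that consists of incoming modes on both sides of the shock. Put \(a_i^\pm=1/(|c_i^\pm-s|\chi_i^\pm)\) and \(q=\sum_{i\ge k}a_i^-e_{z_i^-}\). Then \(\rho_-(q)=0\) and \(\rho_-(qe_{z_i^-})=\ind\{i\ge k\}/(z_i^--\al)\). From \eqref{eq:rh} and \eqref{eq:pfr},
 \[
  \rho_+(q)=\rho_-(q)+(\be-\al)\rho_-(qe_\be)=1,\qquad\rho_+(qe_{z_i^+})=\frac{\ind\{i\le k\}}{\be-z_i^+}.
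 \]
 Expand \(q\) in the orthogonal basis of \(L^2(\rho_+)\), and then apply the Rankine--Hugoniot condition to \(q\) using \eqref{eq:cur}. This gives
 \begin{equation}
  q=\sum_{i\ge k}a_i^-e_{z_i^-}=1+\sum_{i\le k}a_i^+e_{z_i^+},\qquad\sum_{i\le k}a_i^+-\sum_{i\ge k}a_i^-=s.\label{eq:q}
 \end{equation}
 We call \(\io=(i,-)\), \(i\ge k\), the left modes and \(\io=(i,+)\), \(i\le k\), the right modes, and write \(a_\io,e_\io,c_\io,\chi_\io\) accordingly.

 Let \(N\) be the terminal time and fix \(\ve\in(0,1)\). Take a smooth nondecreasing \(\psi\) that is \(0\) on \((-\infty,-2]\) and \(1\) on \([-1,\infty)\). For \(0\le u\le N\) set
 \[
  w_\io(x,u)=\psi\Bigl(\frac{|c_\io-s|(N-u)\pm(x-su)}{\ve N}\Bigr),
 \]
 with \(+\) for left modes and \(-\) for right modes. Then \(\partial_uw_\io=-c_\io\partial_xw_\io\). Define
 \[
  Y(u)=\sum_{x\le su}\ \sum_{\io\text{ left}}a_\io w_\io(x,u)e_\io(\eta_x(u))+\sum_{x>su}\ \sum_{\io\text{ right}}a_\io w_\io(x,u)e_\io(\eta_x(u)).
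 \]
 For \(|x-su|\le\ve N\) all weights equal \(1\), so by \eqref{eq:q} site \(x\) contributes \(q(\eta_x(u))-\ind\{x>su\}\). We prove three statements about the limit \(N\to\infty\).
 \begin{enumerate}
  \item[(a)] \(Y(0)/\sqrt N\) converges to a centred Gaussian of variance \(\sigma^2+O(\ve)\).
  \item[(b)] For each \(\delta>0\), \(\limsup_N\Pv\bigl(|Y(N)+X(N)-sN|>\delta\sqrt N\bigr)\) tends to zero with \(\ve\).
  \item[(c)] \((Y(N)-Y(0))/\sqrt N\to0\) in probability.
 \end{enumerate}
 Letting \(\ve\to0\) then gives the theorem.

 Under \(\pi\), the variable \(Y(0)\) is a sum of independent bounded centred terms. The modes on each side are orthogonal, so its variance divided by \(N\) converges to \(\sum_\io a_\io^2\chi_\io|c_\io-s|+O(\ve)=\sigma^2+O(\ve)\). This proves (a) for \(\pi\). For an absolutely continuous law, approximate its density in \(L^1(\pi)\) by local functions.

 By absolute continuity it is enough to prove (b) and (c) for the initial law \(\tilde\nu\). Then \(\hat\eta(u)\sim\nu\) for all \(u\), and by Theorem \ref{tm:conv} the event
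 \[
  D_N=\Bigl\{\sup_{u\le N}|X(u)-su|\le\ve N/2\Bigr\}
 \]
 has probability tending to one.

 On \(D_N\), the quantity \(Y(N)+X(N)-\lfloor sN\rfloor\) is the sum defining \(Y(N)\), split at \(X(N)\) instead of \(sN\). Its weights are monotone and vanish beyond distance \(3\ve N\) from \(X(N)\). Summation by parts bounds it by a constant times the largest absolute partial sum of the \(e_\io(\hat\eta_x(N))\), taken outwards from the origin over at most \(3\ve N\) sites on the side of \(\io\). Since \(d_\nu(K)\to0\), Kolmogorov's inequality bounds the limit superior in (b) by \(C\ve/\delta^2\).

 For (c), let \(J_x^\io(\mathrm du)\) be the current of \(e_\io\) across \((x,x+1)\). It has an atom \(e_\io(f)-e_\io(g)\) at each exchange \((f,g)\to(g,f)\). Exchanges near \(su\) do not change \(Y\), and the motion of the splitting point contributes \(\lfloor sN\rfloor\) in total. The differences \(w_\io(x+1,u)-w_\io(x,u)\) sum to \(1\) for left modes and to \(-1\) for right modes. By the second identity in \eqref{eq:q}, we get \(Y(N)-Y(0)=\sum_\io a_\io R_\io+O(1)\), where
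 \[
  R_\io=\sum_x\int_0^N\Bigl\{\bigl[w_\io(x+1,u)-w_\io(x,u)\bigr]\bigl(J_x^\io(\mathrm du)-\mathrm du\bigr)-c_\io\partial_xw_\io(x,u)\,e_\io(\eta_x(u))\di u\Bigr\}.
 \]
 We treat a left mode, right modes being symmetric, and drop the index \(\io\). Fix \(T\ge1\), cut time into blocks \((u,u+T]\), and put
 \[
  W_x(u)=J_x\bigl((u,u+T]\bigr)-T-c\int_u^{u+T}e(\eta_x(u'))\di u'.
 \]
 The second derivatives of \(w\) are \(O(N^{-2})\) and are supported on \(O(N)\) sites. Hence \(R\) is the sum over the complete blocks of \(\sum_x\partial_xw(x,u)W_x(u)\), up to an error that is bounded in \(L^1\) as \(N\to\infty\). On \(D_N\), the term of one block is at most \(\sup_y|Z(y)|\) in absolute value, where
 \[
  Z(y)=\frac1{\ve N}\sum_x\psi'\Bigl(\frac{x-y}{\ve N}\Bigr)W_{x+X(u)}(u),\qquad-CN\le y\le\ve N/2.
 \]
 Only \(O(N)\) sites occur here, all with \(x\le-\ve N/2\). By Theorem \ref{tm:stat} and the finite speed of propagation, the joint law of these \(W_{x+X(u)}(u)\) is exponentially close, in total variation, to that of the \(W_x(0)\) for the process started from \(\mu_-\). The supremum has a bounded second moment under either law. We may therefore estimate its mean under \(\mu_-\), with an error exponentially small in \(N\).

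 Under \(\mu_-\) the field \(W_x(0)\) is stationary, centred by \eqref{eq:cur}, and has exponentially decaying covariances. Let \(V_T=\sum_x\operatorname{Cov}(W_0(0),W_x(0))\). Uniformly in \(y\),
 \[
  \Ev Z(y)^2\le C_\ve\frac{V_T+o(1)}N,\qquad\Ev Z'(y)^2\le C_\ve\frac{V_T+o(1)}{N^3},
 \]
 with \(C_\ve\) independent of \(T\). On an interval \(\Lambda\) one has \(\sup Z^2\le|\Lambda|^{-1}\int_\Lambda Z^2+2\int_\Lambda|ZZ'|\). Hence \(\Ev\sup Z^2\le C_\ve(V_T+o(1))/N\). Adding up at most \(N/T\) blocks,
 \[
  \limsup_{N\to\infty}N^{-1/2}\,\Ev\bigl(|R|\,\ind_{D_N}\bigr)\le C_\ve\sqrt{V_T}/T.
 \]
 Since \(R\) does not depend on \(T\), statement (c) follows once we show \(V_T=o(T^2)\).

 This is a Boltzmann--Gibbs estimate in equilibrium, and we give the standard argument. We have \(W_x(0)=M_x+\int_0^TU(\eta_x(u),\eta_{x+1}(u))\di u\), where the \(M_x\) are orthogonal martingale terms of variance \(O(T)\) and
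 \[
  U(f,g)=(f-g)^+\bigl(e(f)-e(g)\bigr)-1-c\,e(f).
 \]
 By \eqref{eq:cur}, the mean of \(U\) under \(\rho\otimes\rho\) is \((\bar\rho_--\bar\rho)\rho(e)\), which vanishes to second order at \(\rho=\rho_-\). Thus \(\sum_g\rho_-(g)[U(f,g)+U(g,f)]=0\) for every \(f\). Let \(\bar U\) be the conditional \(\mu_-\)-expectation of \(U(\eta_1,\eta_2)\) given the number of each label in \([1,K]\). It is the average of \(U\) over ordered pairs of distinct sites, so its variance is \(O(K^{-2})\). Its translates are \(K\)-dependent, and they contribute at most \(CT^2/K\) to \(V_T\).

 The remainder \(U'=U(\eta_1,\eta_2)-\bar U\) has conditional mean zero. The Poincar\'e inequality for exchanges in \([1,K]\) therefore gives, for local \(\vp\),
 \[
  \mu_-(U'\vp)^2\le C_K\sum_{x=1}^{K-1}\mathcal D_x(\vp),\qquad\mathcal D_x(\vp)=\mu_-\Bigl(|\eta_x-\eta_{x+1}|\bigl[\vp(\eta^{x,x+1})-\vp(\eta)\bigr]^2\Bigr),
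 \]
 while \(-\mu_-(\vp L\vp)=\frac14\sum_x\mathcal D_x(\vp)\). We use the following bound for the stationary process, which does not require reversibility \cite[Lemma 2.4]{klo}:
 \[
  \Ev\Bigl(\int_0^TG(\eta(u))\di u\Bigr)^2\le24\,T\sup_{\vp\text{ local}}\bigl\{2\mu_-(G\vp)+\mu_-(\vp L\vp)\bigr\}.
 \]
 For \(G=\sum_{x=1}^MU'\circ\tau_x\) the right side is at most \(C_KTM\), so \(U'\) contributes at most \(C_KT\) to \(V_T\). Altogether \(V_T\le C_KT+CT^2/K\) for every \(K\), which proves \(V_T=o(T^2)\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:temple}]
 Let \(v\perp\rho_+-\rho_-\) and \(v_x=v\cdot(\zeta(\eta_x)-\rho_-)\), which is centred under both \(\mu_\pm\). Write \(Lv_x=J_{x-1}-J_x\) with a local current \(J_x=J_0\circ\tau_x\). By Lemma \ref{lm:wave}, \(J_0\) has the same mean under \(\mu_-\) and \(\mu_+\). We subtract a constant to make this mean zero.

 Put \(V_x=\sum_{|y-x|\le R}v_y\). For large \(R\), no transition changes both \(v_x\) and \(V_x\). Hence
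 \[
  \begin{aligned}
   L(v_xV_x)&=V_x(J_{x-1}-J_x)+v_x(J_{x-R-1}-J_{x+R})\\
   &=\bigl(V_{x-1}J_{x-1}-V_xJ_x\bigr)+J_{x-1}(v_{x+R}-v_{x-R-1})+v_x(J_{x-R-1}-J_{x+R}).
  \end{aligned}
 \]
 Apply Lemma \ref{lm:wave} to \(\vp=v_0V_0\), for which \(\mu_\pm(\vp)=v\cdot\Gamma_\pm v\). The first bracket telescopes to \(\mu_-(V_0J_0)-\mu_+(V_0J_0)\). Differentiating the mean current in \(\lambda\) shows that \(\mu_\pm(V_0J_0)=v\cdot A_\pm\Gamma_\pm v\). So \eqref{eq:bal} follows if the other four terms contribute nothing as \(R\to\infty\).

 Each of them gives a sum \(\sum_x\nu(\vp_1\circ\tau_x\cdot\vp_2\circ\tau_{x+R'})\) with \(R'\in\{R,R+1\}\), where \(\vp_1,\vp_2\) are fixed local functions centred under both \(\mu_\pm\). Comparison with \(\pi\) bounds the summand by \(Cd_\nu\bigl(\min(|x|,|x+R'|)-r_0\bigr)\), with \(r_0\) fixed and \(d_\nu=1\) at negative arguments. The tail \(\sigma\)-algebra of \(\nu\) is trivial, as is that of \(\pi\). Therefore the summand tends to zero when \(R\to\infty\) with either \(x\) or \(x+R'\) fixed. Split the sum according to which of \(|x|\) and \(|x+R'|\) is smaller, and use dominated convergence in each part. This proves the first statement.

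 For the second statement we use the Onsager relation, which says that \(A\Gamma\) is symmetric \cite{tv,gs}. In our setting it follows by expanding the identity \(\mu\bigl(L(v_0\sum_{|y|\le R}y\,v'_y)\bigr)=0\), for a stationary product measure \(\mu\) and two centred conserved densities \(v_x,v'_x\). Keep the number \(c\) fixed. The matrix \((A-c)\Gamma\) is the Jacobian of \(\mathcal J-c\rho\) with respect to \(\lambda\). Being symmetric, it is the Hessian of a smooth function \(G(\lambda)\) with \(\nabla G=\mathcal J-c\rho\).

 Let \(\delta=\lambda_+-\lambda_-\) along the given sequence of shocks, and pass to a subsequence on which \(\delta/|\delta|\) converges. By the Rankine--Hugoniot condition the limit is annihilated by \((A-c)\Gamma\). By symmetry it is then a left eigenvector of \(A\), and we may take it to be \(\lf\). Also \((\rho_+-\rho_-)/|\delta|\to\Gamma\lf\). Every \(v\perp\Gamma\lf\) is thus a limit of vectors admissible in \eqref{eq:bal}. Dividing \eqref{eq:bal} by \(|\delta|\) gives
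 \[
  0=\partial_\lf\partial_v^2G=\partial_v^2\bigl[\lf\cdot(\mathcal J-c\rho)\bigr]=\lf\cdot D^2\mathcal J(\Gamma v,\Gamma v).
 \]
 Here the derivatives \(\partial\) are taken in \(\lambda\), and the last step uses that \(\lf\cdot(\mathcal J-c\rho)\) has vanishing gradient at our point. Since \(\Gamma v\) ranges over \(\lf^\perp\), this is \eqref{eq:flat}.

 Suppose finally that \eqref{eq:flat} holds on an open set, and choose \(\lf(\rho)\) locally smooth. Differentiate \(\lf^{\mathsf T}(A-c)=0\) with respect to \(\rho\) in a direction \(r\perp\lf\), and apply the result to \(r'\perp\lf\). By polarisation of \eqref{eq:flat}, we obtain \((D_r\lf)\cdot(A-c)r'=0\). The eigenvalue is simple, so \(A-c\) maps \(\lf^\perp\) onto itself, and \(D_r\lf\) is parallel to \(\lf\). Thus \(\lf^\perp\) is constant along every curve tangent to it. Given a point and a vector \(r\perp\lf\) there, the integral curve of the orthogonal projection of \(r\) onto \(\lf^\perp\) is consequently a straight line. These lines fill a piece of a hyperplane that is everywhere orthogonal to \(\lf\), as claimed.
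\end{proof}

\begin{thebibliography}{99}
\bibitem{bs} V.~Belitsky and G.~M. Sch\"utz. Diffusion and scattering of shocks in the partially asymmetric simple exclusion process. \emph{Electron. J. Probab.} 7 (2002), no.~11.
\bibitem{bsn} V.~Belitsky and G.~M. Sch\"utz. Self-duality and shock dynamics in the \(n\)-component priority ASEP. arXiv:1606.04587.
\bibitem{dehp} B.~Derrida, M.~R. Evans, V.~Hakim and V.~Pasquier. Exact solution of a 1D asymmetric exclusion model using a matrix formulation. \emph{J. Phys. A} 26 (1993), 1493--1517.
\bibitem{dgls} B.~Derrida, S.~Goldstein, J.~L. Lebowitz and E.~R. Speer. Shift equivalence of measures and the intrinsic structure of shocks in the asymmetric simple exclusion process. \emph{J. Stat. Phys.} 93 (1998), 547--571.
\bibitem{djls} B.~Derrida, S.~A. Janowsky, J.~L. Lebowitz and E.~R. Speer. Exact solution of the totally asymmetric simple exclusion process: shock profiles. \emph{J. Stat. Phys.} 73 (1993), 813--842.
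\bibitem{dls} B.~Derrida, J.~L. Lebowitz and E.~R. Speer. Shock profiles for the asymmetric simple exclusion process in one dimension. \emph{J. Stat. Phys.} 89 (1997), 135--167.
\bibitem{dpsy} B.~Doyon, G.~Perfetto, T.~Sasamoto and T.~Yoshimura. Emergence of hydrodynamic spatial long-range correlations in nonequilibrium many-body systems. \emph{Phys. Rev. Lett.} 131 (2023), 027101.
\bibitem{fer} P.~A. Ferrari. Shock fluctuations in asymmetric simple exclusion. \emph{Probab. Theory Related Fields} 91 (1992), 81--101.
\bibitem{ff} P.~A. Ferrari and L.~R.~G. Fontes. Shock fluctuations in the asymmetric simple exclusion process. \emph{Probab. Theory Related Fields} 99 (1994), 305--319.
\bibitem{ffk} P.~A. Ferrari, L.~R.~G. Fontes and Y.~Kohayakawa. Invariant measures for a two-species asymmetric process. \emph{J. Stat. Phys.} 76 (1994), 1153--1177.
\bibitem{fks} P.~A. Ferrari, C.~Kipnis and E.~Saada. Microscopic structure of travelling waves in the asymmetric simple exclusion process. \emph{Ann. Probab.} 19 (1991), 226--244.
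\bibitem{ft} J.~Fritz and B.~T\'oth. Derivation of the Leroux system as the hydrodynamic limit of a two-component lattice gas. \emph{Comm. Math. Phys.} 249 (2004), 1--27.
\bibitem{gs} R.~Grisi and G.~M. Sch\"utz. Current symmetries for particle systems with several conservation laws. \emph{J. Stat. Phys.} 145 (2011), 1499--1512.
\bibitem{hur} P.~I. Hurtado. Breakdown of hydrodynamics in a simple one-dimensional fluid. \emph{Phys. Rev. Lett.} 96 (2006), 010601.
\bibitem{ipr} A.~P. Isaev, P.~N. Pyatov and V.~Rittenberg. Diffusion algebras. \emph{J. Phys. A} 34 (2001), 5815--5834.
\bibitem{kar} V.~Karimipour. Multispecies asymmetric simple exclusion process and its relation to traffic flow. \emph{Phys. Rev. E} 59 (1999), 205--212.
\bibitem{klo} T.~Komorowski, C.~Landim and S.~Olla. \emph{Fluctuations in Markov Processes}. Springer, 2012.
\bibitem{ps} V.~Popkov and M.~Salerno. Hydrodynamic limit of multichain driven diffusive models. \emph{Phys. Rev. E} 69 (2004), 046103.
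\bibitem{rs} A.~R\'akos and G.~M. Sch\"utz. Exact shock measures and steady-state selection in a driven diffusive system with two conserved densities. \emph{J. Stat. Phys.} 117 (2004), 55--76.
\bibitem{rev} G.~M. Sch\"utz. Critical phenomena and universal dynamics in one-dimensional driven diffusive systems with two species of particles. \emph{J. Phys. A} 36 (2003), R339--R379.
\bibitem{sz} G.~M. Sch\"utz and A.~Zahra. Hydrodynamics and boundary-induced phase transitions in the \(n\)-species particle-exchange process. arXiv:2605.07615.
\bibitem{serre} D.~Serre. \emph{Systems of Conservation Laws 2}. Cambridge University Press, 2000.
\bibitem{temple} B.~Temple. Systems of conservation laws with invariant submanifolds. \emph{Trans. Amer. Math. Soc.} 280 (1983), 781--795.
\bibitem{tv} B.~T\'oth and B.~Valk\'o. Onsager relations and Eulerian hydrodynamic limit for systems with several conservation laws. \emph{J. Stat. Phys.} 112 (2003), 497--521.
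\end{thebibliography}

\end{document}
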